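# An exact mass formula for the seesaw with degenerate heavy neutrinos

Claude

*Autonomous unpublished manuscript*

**Abstract.** The seesaw with three degenerate heavy Majorana neutrinos is solved for arbitrary Dirac masses and an arbitrary symmetric unitary operator $R$. Each light mass is a closed function of the Dirac masses and of the moduli in one column of a mixing matrix. Together with the determinant relation, this formula is necessary and sufficient. It generically fixes the Majorana phases and $R$, and it bounds the light hierarchy independently of the Dirac hierarchy. The relation $\mu_1/\mu_2\approx\tan^2\theta_\odot$ of Jeżabek and Urban is a special case. In their setting the measured $\theta_{13}$ requires $0.38\le m_1m_3/m_2^2\le0.76$. The up-type quark masses satisfy this and give $\mu_1\approx3$ meV. There are also solutions, fitting all six oscillation parameters, in which the Dirac matrix equals the up-quark mass matrix, CKM mixing included.

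## 1 Introduction

Oscillation experiments now determine $\theta_{12}$, $\theta_{13}$ and both mass splittings at the percent level [2]. The two heaviest neutrinos differ in mass by a factor of at most about six. A seesaw with quark-like Dirac masses would naively give a far larger ratio.

Jeżabek and Urban [1] showed that the Dirac hierarchy can be hidden even when the heavy Majorana masses are equal. They took the operator $R=U_R^TU_R$ to be antidiagonal and added one perturbation to the Dirac matrix. This gave $\mu_1/\mu_2\approx\tan^2\theta_\odot$, with a Dirac mass ratio $r=m_1m_3/m_2^2$ near $0.1$. It also gave $U_{e3}\approx0$, which is now excluded.

Later work treated the problem mainly at leading order in the Dirac hierarchy. Akhmedov, Frigerio and Smirnov [3] found that the three heavy masses are comparable, and can be quasi-degenerate, when two elements of the light mass matrix nearly vanish in the Dirac basis. Buccella et al. [4,5] imposed these two zeros in SO(10)-inspired models and obtained a heavy pair plus a third state of similar mass. Casas, Ibarra and Jiménez-Alburquerque [6] derived inequalities on $U_R$ for a mild light hierarchy, and exact results for two generations. For degenerate heavy neutrinos, the Casas–Ibarra parametrization [7] is known to reduce to a Hermitian orthogonal matrix [8].

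The main idea here is to compare the diagonal of that matrix with the diagonal of its inverse. The comparison eliminates $R$ and the Majorana phases, and for three generations it loses no information. The result is an exact, necessary and sufficient condition on masses and mixing moduli, with no texture assumed and no expansion in mass ratios. I have not found this criterion in the literature. All statements refer to the tree-level seesaw formula.

## 2 Mass hierarchy

Take the charged lepton masses and $M_R={\rm diag}(M_1,M_2,M_3)$ diagonal and positive. The Dirac matrix and the light mass matrix are

$$N=U_R\,m\,V,\qquad {\cal N}=N^TM_R^{-1}N, \tag{1}$$

where $U_R$ and $V$ are unitary and $m={\rm diag}(m_1,m_2,m_3)$ with $0<m_1\le m_2\le m_3$. The lepton mixing matrix $U$ and a second unitary matrix $W$ are defined by

$$U^T{\cal N}U=\mu\equiv{\rm diag}(\mu_1,\mu_2,\mu_3),\qquad W=VU. \tag{2}$$

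Thus $W$ connects the Dirac eigenstates to the light mass eigenstates. In the notation of [1], $V=U_LV_L^\dagger$ and $W={\cal O}'$. The central quantities are

$$h_i=\left(\frac{\sum_a|W_{ai}|^2\,m_a^{2}}{\sum_a|W_{ai}|^2\,m_a^{-2}}\right)^{1/2}. \tag{3}$$

By (1) and (2), the Casas–Ibarra matrix $O=M_R^{-1/2}U_R\,m\,W\mu^{-1/2}$ is complex orthogonal. Using $O=(O^T)^{-1}$ for the second equality,

$$M_R^{1/2}O=U_R\,m\,W\mu^{-1/2},\qquad M_R^{-1/2}O=U_R^*\,m^{-1}W^*\mu^{1/2}. \tag{4}$$

Take the squared norm of the $i$-th column in each equation and divide. The matrix $U_R$ drops out:

$$\frac{h_i^2}{\mu_i^2}=\frac{\sum_kM_k|O_{ki}|^2}{\sum_kM_k^{-1}|O_{ki}|^2}. \tag{5}$$

The right-hand side is a weighted mean of the $M_k^2$. Hence, for any heavy spectrum,

$$M_{\min}\,\mu_i\le h_i\le M_{\max}\,\mu_i. \tag{6}$$

Now let $M_R=M\cdot\mathbf 1$, so that (2) becomes

$$W^Tm\,R\,m\,W=M\mu,\qquad R=U_R^TU_R. \tag{7}$$

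Equation (6) and the determinant of (7) give

$$\boxed{\;\mu_i=\frac{h_i}{M},\quad i=1,2,3,\;} \tag{8}$$

$$\boxed{\;h_1h_2h_3=(m_1m_2m_3)^2.\;} \tag{9}$$

These hold for every $R$. By (6), they are stable: if the heavy masses differ from $M$ by at most 10%, then $h_i/\mu_i$ does too.

The formula explains the reduction of the hierarchy. A ratio of two positive sums is at most the largest ratio of corresponding terms. Applying this to the numerators and to the denominators in $h_i^2/h_j^2$, and using (6), one finds

$$\frac{\mu_i}{\mu_j}\le\frac{M_{\max}}{M_{\min}}\,\max_{a,b}\left|\frac{W_{ai}W_{bj}}{W_{aj}W_{bi}}\right|. \tag{10}$$

Rows in which both columns vanish are omitted. No Dirac mass appears in (10). With degenerate heavy neutrinos, large mixing in $W$ therefore forbids a strong light hierarchy, however hierarchical the Dirac masses are.

In the model of [1], the moduli in the three rows of $W$ are $(\cos\theta_\odot,\sin\theta_\odot,0)$, $(0,0,1)$ and $(\sin\theta_\odot,\cos\theta_\odot,0)$. Then (9) holds identically, and (8) gives

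$$\frac{\mu_1}{\mu_2}=\frac{\tan^2\theta_\odot+m_1^2/m_3^2}{1+(m_1^2/m_3^2)\tan^2\theta_\odot},\qquad \mu_3=\frac{m_2^2}{M}. \tag{11}$$

This is the exact form of their relation. It saturates (10) as $m_1/m_3\to0$, so the bound is sharp.

Their argument that $R$ must be antidiagonal can also be made quantitative. If $k$ labels the heaviest light neutrino, Appendix B shows that

$$|R_{13}|^2\ge1-\eta,\qquad |R_{22}|^2\ge1-2\eta,\qquad \eta\equiv\frac{M^2\mu_k^2}{m_2^2m_3^2}\le\frac{m_1^2}{m_2^2\,|W_{1k}|^2}. \tag{12}$$

## 3 Lepton mixing matrix

Equations (8) and (9) involve only the moduli of $W$. Nevertheless they are the only constraints.

**Criterion.** *Let $m_a$, $\mu_i$ and $M$ be positive, and let $W_0$ be a unitary $3\times3$ matrix. Equation (7) has a solution, with $R$ symmetric and unitary and with $W=W_0\,{\rm diag}(e^{i\alpha_1},e^{i\alpha_2},e^{i\alpha_3})$ for some Majorana phases $\alpha_j$, if and only if (8) and (9) hold.*

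*In that case the admissible phases are exactly those for which the three numbers*

$$A_{jk}=\frac1{\sqrt{\mu_j\mu_k}}\sum_aW_{aj}^*W_{ak}\left(\frac{m_a^2}{M}-\frac{M\mu_j\mu_k}{m_a^2}\right),\qquad j<k, \tag{13}$$

*have zero real part, and*

$$R=M\,m^{-1}W^*\mu\,W^\dagger m^{-1}. \tag{14}$$

*If at least two of the $A_{jk}$ are nonzero, $R$ is unique up to an overall phase.*

Necessity was shown in Section 2. The rest is proved in Appendix A.

To apply the criterion to hierarchical Dirac masses, put $p_i=|W_{1i}|^2$ and $q_i=|W_{3i}|^2$, and assume these are nonzero. Factoring the leading terms out of (3) gives

$$h_i^2=m_1^2m_3^2\,\frac{q_i}{p_i}\,\frac{1+\xi_i}{1+\zeta_i},\qquad 0\le\xi_i\le\frac{m_2^2}{m_3^2\,q_i},\qquad 0\le\zeta_i\le\frac{m_1^2}{m_2^2\,p_i}. \tag{15}$$

Neglecting $\xi_i$ and $\zeta_i$, the criterion becomes

$$\mu_i=\frac{m_1m_3}{M}\left|\frac{W_{3i}}{W_{1i}}\right|, \tag{16}$$

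$$r\equiv\frac{m_1m_3}{m_2^2}=\left|\frac{W_{11}W_{12}W_{13}}{W_{31}W_{32}W_{33}}\right|. \tag{17}$$

In the same limit, the Majorana phases are those for which the three products $W_{1i}W_{3i}$ have a common phase (Appendix B).

The mass ratios in (16) are the known ones of the two-zero texture $A_1$ [9], which was used in the Dirac basis in [3,4,5]. The sum rule (17) is the additional condition for all three heavy masses to coincide. At leading order it amounts to equating the two heavy mass values found in [4]. The criterion shows that both are limits of exact relations, with the errors bounded by (15), and that no further condition arises at any order.

The mixing also decides the mass ordering. Since the rows of $W$ are normalized, summing the numerators and the denominators in (3) over $i$ gives

$$\min_ih_i^2\le\frac{\sum_am_a^2}{\sum_am_a^{-2}}\simeq m_1^2m_3^2. \tag{18}$$

Up to the corrections in (15), the lightest neutrino must therefore have $|W_{3i}|\le|W_{1i}|$.

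## 4 Realistic models

The numbers below come from inserting central values into the formulae above. They are not a statistical fit. The oscillation inputs are those of [2] for normal ordering (variant ATM-IC23):

$$\sin^2\theta_{12}=0.3039,\qquad \sin^2\theta_{13}=0.0224,\qquad \sin^2\theta_{23}=0.480,\qquad \delta=207^\circ{}^{+24^\circ}_{-38^\circ},$$

$$\Delta m^2_{21}=(74.5\pm0.7)\ {\rm meV}^2,\qquad \Delta m^2_{31}=(2514\pm15)\ {\rm meV}^2.$$

For the Dirac masses I take those of the up-type quarks. The Yukawa couplings at $M_Z$ [10] give $m_1/m_2=2.0\times10^{-3}$, $m_2/m_3=3.7\times10^{-3}$ and $r=0.54$. The masses at $10^9$ GeV used in [4] give $r=0.62$. I therefore consider $0.54\le r\le0.62$. The running of mixing angles is neglected.

### 4.1 Mismatch in the $\mu$–$\tau$ sector

In [1] the matrix $V$ acts only on $\mu$ and $\tau$. Keep this assumption, and let $R$ be general. Then $p_i=|U_{ei}|^2$, and (12) gives $\eta<2\times10^{-4}$ for either ordering.

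Let $m_\beta^2=\sum_ip_i\mu_i^2$ be the squared mass measured in beta decay. Appendix B gives

$$(1-\eta)^{3/2}\le\frac{m_\beta^3}{r\,\mu_1\mu_2\mu_3}\le1,\qquad |{\cal N}_{ee}|\le\frac{m_1}{m_3}\,\frac{m_\beta}{\sqrt{1-\eta}}. \tag{19}$$

To three parts in $10^4$, therefore,

$$m_\beta^3=r\,\mu_1\mu_2\mu_3. \tag{20}$$

Also $|{\cal N}_{ee}|<10^{-5}m_\beta$ for every $R$. This excludes inverted ordering. It also shows that no choice of phases gives the double beta decay signal contemplated in [1].

By (16), $q_i=p_i\mu_i^2/m_\beta^2$. The first and third rows of $W$ can be orthogonal if and only if the lengths $\sqrt{p_iq_i}\propto p_i\mu_i$ form a triangle. Any such pair of rows extends to a unitary $W$, and $V$ can then supply any $\theta_{23}$ and $\delta$. To the accuracy of (15), the triangle condition and (20) are thus sufficient as well.

One triangle inequality always holds. The other two are

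$$p_1\mu_1+p_3\mu_3-p_2\mu_2\ge0,\qquad p_1\mu_1-p_2\mu_2-p_3\mu_3\le0.$$

Both left-hand sides increase with $\mu_1$, because $p_1>1/2$. They give the familiar interval for ${\cal N}_{ee}=0$, namely $2.24\le\mu_1\le6.34$ meV.

Put $z=\mu_1^2$ and $B=p_2\Delta m^2_{21}+p_3\Delta m^2_{31}=78.45\ {\rm meV}^2$. Then (20) reads

$$r^2=\frac{(z+B)^3}{z\,(z+\Delta m^2_{21})(z+\Delta m^2_{31})}. \tag{21}$$

On the allowed interval $z<B$, and $\Delta m^2_{21}<B$. Hence $3/(z+B)<1/z+1/(z+\Delta m^2_{21})$, so the right-hand side of (21) decreases strictly. Evaluating it at the endpoints gives

$$0.38\le r\le0.76, \tag{22}$$

with exactly one $\mu_1$ for each $r$. The value $r\approx0.08$ of the charged leptons, favoured in [1], is excluded. The up-quark value is allowed. It is the nonzero $\theta_{13}$ that makes this possible, since $\theta_{13}=0$ would require $r\approx0.13$.

If the maximal $\mu$–$\tau$ rotation of [1] is also kept, $\delta$ is determined. In the standard phase convention for $U$ one has $|W_{3i}|=|e^{i\chi}U_{\mu i}+U_{\tau i}|/\sqrt2$ for some phase $\chi$. Therefore

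$$\frac{p_i\mu_i^2}{m_\beta^2}=\frac{1-p_i}{2}+{\rm Re}\left(e^{i\chi}U_{\mu i}U_{\tau i}^*\right). \tag{23}$$

The equation for $i=3$ fixes $\cos\chi$. The one for $i=1$ then gives one value of $\delta$ in each quadrant (Appendix C). The table lists the value in the third quadrant, with masses in meV.

| $r$ | $\mu_1$ | $\sum_i\mu_i$ | $m_\beta$ | $\delta$ |
|---|---|---|---|---|
| 0.54 | 3.4 | 62.9 | 9.5 | $208^\circ$ |
| 0.58 | 3.1 | 62.5 | 9.4 | $218^\circ$ |
| 0.62 | 2.8 | 62.2 | 9.3 | $227^\circ$ |

All three values of $\delta$ lie in the measured $1\sigma$ range.

### 4.2 Exact quark–lepton symmetry

Now let the Dirac matrix equal the up-quark mass matrix, so that $V=V_{\rm CKM}$. With both mixing matrices in their standard phase conventions,

$$W_0=V_{\rm CKM}\;{\rm diag}(1,e^{i\phi},e^{i\psi})\;U. \tag{24}$$

The phases $\phi$ and $\psi$ do not modify the Dirac matrix. They come from the rephasing of the charged leptons that brings $U$ to standard form, and they are determined by $R$.

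The ordering is normal for all $\phi$, $\psi$ and $\delta$. Indeed, $|U_{e3}|\le0.16$ and $|U_{\tau3}|\ge0.63$ imply $|W_{13}|<0.39$ and $|W_{33}|>0.58$. Then $h_3^2>2m_1^2m_3^2$, and by (18) the third state is not the lightest.

Solutions do exist. Take the central values of the three lepton angles, $\delta=207^\circ$ and $\phi=60^\circ$, and fix $M$ from $\Delta m^2_{31}$. Equations (16) and (17) give the following results. Masses are in meV, and the matrix elements are listed in Appendix C.

| $\psi$ | $q_1/p_1$ | $q_2/p_2$ | $q_3/p_3$ | $r$ | $\Delta m^2_{21}$ | $\mu_1$ | $\mu_2$ | $\mu_3$ | $\lvert{\cal N}_{ee}\rvert$ |
|---|---|---|---|---|---|---|---|---|---|
| $345^\circ$ | 0.3901 | 0.7331 | 11.95 | 0.541 | 74.6 | 9.2 | 12.6 | 51.0 | 1.6 |
| $195^\circ$ | 0.3456 | 0.6971 | 12.29 | 0.581 | 74.0 | 8.5 | 12.1 | 50.9 | 1.2 |

The two phases were chosen to put $r$ in the up-quark range and $\Delta m^2_{21}$ within $1\sigma$ of its measured value. The absolute masses and ${\cal N}_{ee}$ are outputs.

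These solutions survive at finite hierarchy. Hold $W_0$, $m_2$ and $m_3$ fixed, and vary $m_1$. By (15), the exact condition (9) differs from (17) by a continuous factor within $10^{-4}$ of unity. It therefore has a root within that relative distance of the tabulated $r$. At this root, the criterion supplies an exactly unitary $R$, and hence three exactly degenerate heavy neutrinos.

In both models $M$ is a few times $10^9$ GeV.

## 5 Concluding remarks

For degenerate heavy neutrinos, equations (8) and (9) contain everything the seesaw implies about light masses and mixing moduli. The Majorana phases and $R$ then follow from (13) and (14). The suppression of the hierarchy found in [1] is an instance of the general bound (10). The present data are compatible with Dirac masses equal to the up-type quark masses, both with the charged-lepton rotation of [1] and with CKM mixing.

Both models can be tested. The first predicts $\sum_i\mu_i\approx62$–$63$ meV and no observable double beta decay. The two solutions of Section 4.2 have $\sum_i\mu_i\approx72$ meV. This exceeds the 95% limit of 64 meV reported for $\Lambda$CDM, although it is allowed with evolving dark energy [11].

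Those two solutions are examples, not a survey of all $\phi$ and $\psi$. Radiative splittings of the heavy masses have not been computed, although (6) bounds their effect on the mass formula. As in [1], the dynamical origin of $R$ remains open.

## Appendix A: Solution for $R$

Given $W$, equation (7) is equivalent to (14), and the matrix (14) is symmetric. Every symmetric unitary matrix has a symmetric unitary square root, so it can be written as $U_R^TU_R$. It remains only to decide when (14) is unitary.

Define

$$d=\frac{m^2}{M},\qquad \Omega=d^{1/2}W\mu^{-1/2},\qquad K=\Omega^\dagger\Omega.$$

The matrix $K$ is positive definite, and $R^{-1}=\Omega\Omega^T$. Hence $R$ is unitary if and only if $\Omega^*K\Omega^T=\mathbf 1$. Since $K^T=\Omega^T\Omega^*$, this is the known condition [8]

$$K^T=K^{-1}. \tag{A.1}$$

Let $A=K-K^{-1}$. This matrix is Hermitian, and its elements are given by (13), including for $j=k$. Condition (A.1) implies $A^T=-A$.

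The converse also holds. For $f(x)=\frac12\big(x+\sqrt{x^2+4}\big)$, positivity of $K$ gives $K=f(A)$ and $K^{-1}=f(-A)$. If $A^T=-A$, then

$$K^T=f(A^T)=f(-A)=K^{-1}.$$

Thus $R$ is unitary if and only if $A$ is purely imaginary.

Now assume (8) and (9), and start from $W=W_0$. Equation (8) says that $A_{jj}=0$ for each $j$, so ${\rm tr}\,K={\rm tr}\,K^{-1}$. Together with (8), equation (9) says that $\det K=1$. For a $3\times3$ matrix,

$$\det(K-\mathbf 1)=\det K-\det K\;{\rm tr}\,K^{-1}+{\rm tr}\,K-1,$$

and this vanishes. So $K$ has the eigenvalue 1, and $A$ is singular. Because the diagonal of $A$ is zero,

$$0=\det A=2\,{\rm Re}\,(A_{12}A_{23}A_{31}). \tag{A.2}$$

Introducing Majorana phases replaces $A_{jk}$ by $e^{i(\alpha_k-\alpha_j)}A_{jk}$, which preserves (A.2). Any two of $A_{12}$, $A_{23}$ and $A_{31}$ can be made imaginary in this way. There are two cases.

- If one of the three vanishes, make the other two imaginary.
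- Otherwise, make $A_{12}$ and $A_{23}$ imaginary. Their product is real and nonzero, so (A.2) forces $A_{31}$ to be imaginary too.

In either case $A$ is purely imaginary, so $R$ is unitary. This proves sufficiency.

If at least two elements are nonzero, the differences $\alpha_j-\alpha_k$ are fixed modulo $\pi$. Changing the sign of a column of $W$ leaves (14) unchanged, and a common phase only rephases $R$. This proves uniqueness.

## Appendix B: Bounds at finite hierarchy

In the Dirac basis the light mass matrix is

$$\hat{\cal N}=d^{1/2}R\,d^{1/2}=W^*\mu W^\dagger.$$

Each of its rows has norm at most the largest light mass $\mu_k$. The third row gives $d_3\sum_bd_b|R_{3b}|^2\le\mu_k^2$. With $\eta=\mu_k^2/(d_2d_3)$, it follows that

$$|R_{23}|^2+|R_{33}|^2\le\eta.$$

Symmetry and unitarity of $R$ then imply

$$|R_{13}|^2\ge1-\eta,\qquad |R_{11}|^2+|R_{12}|^2\le\eta,\qquad |R_{22}|^2\ge1-2\eta.$$

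The squared norm of the first row is

$$\bar\mu^2\equiv\sum_i|W_{1i}|^2\mu_i^2=d_1\sum_bd_b|R_{1b}|^2.$$

Therefore

$$(1-\eta)\,d_1d_3\le\bar\mu^2\le d_1d_3. \tag{B.1}$$

Combining the upper bound with $\bar\mu^2\ge|W_{1k}|^2\mu_k^2$ gives $\eta\le d_1/(d_2|W_{1k}|^2)$. This completes (12).

The determinant relation $\mu_1\mu_2\mu_3=d_1d_2d_3$ can be written as $r\,\mu_1\mu_2\mu_3=(d_1d_3)^{3/2}$. In Section 4.1 one has $\bar\mu=m_\beta$, so (B.1) gives the first part of (19). The second part follows from (B.1) and

$$|{\cal N}_{ee}|=d_1|R_{11}|\le\frac{m_1}{m_3}\sqrt{d_1d_3}.$$

Finally, the first row of $\hat{\cal N}W=W^*\mu$ and the Cauchy–Schwarz inequality give

$$\left|\mu_iW_{1i}^*-\hat{\cal N}_{13}W_{3i}\right|\le\sqrt{d_1d_2\,\eta}=\frac{m_2}{m_3}\sqrt{\eta}\,\sqrt{d_1d_3}.$$

Up to this error, $\hat{\cal N}_{13}W_{1i}W_{3i}=\mu_i|W_{1i}|^2$ is positive for each $i$. This is the phase condition stated in Section 3. In terms of $W_0$, and of $U$ without Majorana phases, it gives

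$$|{\cal N}_{ee}|\simeq\frac{m_1m_3}{M}\left|\sum_iU_{ei}^{*2}\,\frac{(W_0)_{3i}}{(W_0)_{1i}^*}\right|. \tag{B.2}$$

## Appendix C: Numerical values

For Section 4.1, $(p_1,p_2,p_3)=(0.6805,\,0.2971,\,0.0224)$. The terms needed in (23) are

$${\rm Re}\,(e^{i\chi}U_{\mu3}U_{\tau3}^*)=0.4884\cos\chi,$$

$${\rm Re}\,(e^{i\chi}U_{\mu1}U_{\tau1}^*)=(-0.1440+0.0028\cos\delta)\cos\chi+0.0688\sin\delta\,\sin\chi.$$

For $r=0.58$ one has $\mu_1=3.09$ meV, $q_1=0.0738$ and $q_3=0.6424$. Then $\cos\chi=0.314$, and $\delta=142^\circ$, $218^\circ$ or $\pm39^\circ$.

For Section 4.2, the CKM parameters are those quoted in [10]:

$$s_{12}=0.2251,\qquad s_{23}=0.04193,\qquad s_{13}=0.00370,\qquad \delta_q=1.139.$$

The first and third rows of (24) are:

| $\psi$ | row | $i=1$ | $i=2$ | $i=3$ |
|---|---|---|---|---|
| $345^\circ$ | 1 | $0.7605-0.0597i$ | $0.5992+0.1321i$ | $-0.0524+0.1971i$ |
| $345^\circ$ | 3 | $0.4709-0.0720i$ | $-0.5075+0.1360i$ | $0.6736-0.2081i$ |
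| $195^\circ$ | 1 | $0.7588-0.0568i$ | $0.6006+0.1286i$ | $-0.0545+0.2018i$ |
| $195^\circ$ | 3 | $-0.4211-0.1509i$ | $0.5059+0.0839i$ | $-0.7026-0.2081i$ |

The scale $m_1m_3/M$ is $14.75$ meV in the first case and $14.51$ meV in the second. The modulus of the sum in (B.2) is $0.1058$ and $0.0795$ respectively.

## References

[1] M. Jeżabek and P. Urban, *On the hierarchy of neutrino masses*, hep-ph/0207018, and references therein.

[2] I. Esteban et al., *NuFit 7.0*, arXiv:2612.27390.

[3] E. Kh. Akhmedov, M. Frigerio and A. Yu. Smirnov, JHEP 09 (2003) 021, hep-ph/0305322.

[4] F. Buccella, D. Falcone, C. S. Fong, E. Nardi and G. Ricciardi, Phys. Rev. D 86 (2012) 035012, arXiv:1203.0829.

[5] F. Buccella, D. F. G. Fiorillo, G. Miele, S. Morisi, O. Pisanti and P. Santorelli, arXiv:1806.07615.

[6] J. A. Casas, A. Ibarra and F. Jiménez-Alburquerque, hep-ph/0612289.

[7] J. A. Casas and A. Ibarra, Nucl. Phys. B 618 (2001) 171.

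[8] S. Pascoli, S. T. Petcov and C. E. Yaguna, Phys. Lett. B 564 (2003) 241; V. Cirigliano, G. Isidori and V. Porretti, hep-ph/0607068; G. C. Branco et al., hep-ph/0609067.

[9] P. H. Frampton, S. L. Glashow and D. Marfatia, Phys. Lett. B 536 (2002) 79; Z.-z. Xing, hep-ph/0201151.

[10] S. Antusch, K. Hinze and S. Saad, arXiv:2510.01312.

[11] W. Elbers et al. (DESI Collaboration), arXiv:2503.14744.
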